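# Avoidance does not determine distribution: counterexamples for permutations, trees and words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose two local patterns are avoided by the same number of objects of every size. Must their numbers of occurrences be equidistributed? This was conjectured by Rowland for binary trees, by Nakamura for consecutive patterns in permutations, and by Pantone and Vatter for the generalized factor order on words. We disprove all three conjectures with explicit examples. The example for words also disproves the Rearrangement Conjecture of Kitaev, Liese, Remmel and Sagan. For trees and permutations we show more: for no $k$ do the numbers of objects with exactly $0,1,\dots,k-1$ occurrences determine the distribution. The proofs need no machine computation.

## 1. Introduction

Chen, Deutsch and Elizalde [1] showed that several local statistics share one distribution. Among them are young leaves in plane trees, factors $UDU$ in Dyck paths and, with a boundary convention, double descents in 132-avoiding permutations. There are $\binom{n-1}{k}M_{n-k-1}$ plane trees with $n$ edges and $k$ young leaves, where $M_n$ is a Motzkin number. So the whole distribution can be read off from the avoidance numbers $M_{n-1}$.

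This illustrates a basic question about local patterns: does equal avoidance always come from equal distribution? For factors of words over a finite alphabet it does, because the avoidance numbers determine the self-overlaps of the factor, and these determine the distribution (see [9, 17]). The same answer has been conjectured in three further settings.

In each setting, $\operatorname{occ}$ denotes the number of occurrences of the pattern.

* **Permutations.** An occurrence of $\pi\in\mathfrak S_m$ in $\sigma\in\mathfrak S_n$ is a string of $m$ consecutive entries of $\sigma$ in the same relative order as $\pi$. Put $P_n^\pi(q)=\sum_{\sigma\in\mathfrak S_n}q^{\operatorname{occ}(\sigma)}$.
* **Trees.** A binary tree is a plane tree in which every vertex has 0 or 2 children. An occurrence of $T$ in $B$ is a contiguous, rooted, ordered subtree of $B$ that is a copy of $T$. Leaves of $T$ may match any vertices. Put $P_n^T(q)=\sum_B q^{\operatorname{occ}(B)}$, summed over binary trees with $n$ internal vertices.
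* **Words.** For words $u,w$ over the positive integers, an occurrence of $u$ in $w$ is a factor of $w$ of length $|u|$ that is at least $u$ letter by letter. Put $P_n^u(q)=\sum_{|w|=n}y^{w_1+\dots+w_n}q^{\operatorname{occ}(w)}$.

Two patterns are *Wilf equivalent* if their values $P_n(0)$ agree for all $n$. They are *strongly Wilf equivalent* if their polynomials $P_n(q)$ agree for all $n$. For permutations the usual terms are c-Wilf and strongly c-Wilf equivalent. For trees they are avoiding-equivalent and enumerating-equivalent.

### The conjectures and previous results

**Nakamura's conjecture** [15, Conjecture 5.6]. *Wilf equivalent consecutive permutation patterns are strongly Wilf equivalent.*

This was proved for non-overlapping patterns by Mendes and Remmel [14] and by Elizalde [5]. Dwyer and Elizalde [4] strengthened that case. Necessary conditions for strong equivalence were found in [4] and by Lee and Sah [13]. See also the survey [6].

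**Rowland's conjecture** [17, Section 2.2]. *Wilf equivalent binary trees are strongly Wilf equivalent.*

Rowland checked this for trees with at most 7 leaves. Cherkasov and Piontkovski [2] carried out further computations and interpreted the conjecture in terms of operads.

**The Rearrangement Conjecture** (Kitaev, Liese, Remmel and Sagan [11]). *Wilf equivalent words have the same multiset of letters.*

**The Pantone–Vatter conjecture** [16]. *Wilf equivalent words are strongly Wilf equivalent.*

Langley, Liese and Remmel [12] proved the Rearrangement Conjecture for words with an increasing/decreasing factorization. Pantone and Vatter [16] proved it for strongly Wilf equivalent words, and tested their own conjecture on words with letter sum at most 11. See also [8].

To my knowledge, all four conjectures were open.

### New results

All four conjectures are false.

**Theorem 1 (words).** *The following words of length 31 are Wilf equivalent:*
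$$u=222\;333333333333\;1311313313313113,$$
$$v=222\;333333333333\;1312312313313113.$$
*They are not rearrangements of each other, and they are not strongly Wilf equivalent.*

**Theorem 2 (trees).** *For every $k\ge1$ there are binary trees $T,T'$ with $11k+21$ leaves such that $P_n^T(q)-P_n^{T'}(q)$ is divisible by $q^k$ for every $n$, and equals $q^k(q-1)^2$ for $n=20k+26$.*

The case $k=1$ is a counterexample to Rowland's conjecture with 32 leaves.

**Theorem 3 (permutations).**

(a) *Let $\pi\in\mathfrak S_{63}$ be the following permutation, read row by row:*
$$\begin{array}{l}
1\ \ 3\ \ 6\ \ 7\ \ 13\ \ 14\ \ 21\ \ 22\ \ 30\ \ 31\ \ 38\ \ 39\ \ 46\ \ 2\ \ 47\ \ 8\\
4\ \ 9\ \ 12\ \ 15\ \ 20\ \ 23\ \ 29\ \ 32\ \ 37\ \ 40\ \ 45\ \ 48\ \ 53\ \ 5\ \ 54\ \ \mathbf{62}\\
10\ \ 16\ \ 19\ \ 24\ \ 28\ \ 33\ \ 36\ \ 41\ \ 44\ \ 49\ \ 52\ \ 55\ \ 58\ \ 11\ \ \mathbf{59}\ \ 25\\
17\ \ 26\ \ 27\ \ 34\ \ 35\ \ 42\ \ 43\ \ 50\ \ 51\ \ 56\ \ 57\ \ \mathbf{60}\ \ \mathbf{61}\ \ 18\ \ 63.
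\end{array}$$
*Let $\tau$ be obtained by putting the four bold entries in increasing order. Then $\pi$ and $\tau$ are Wilf equivalent, but $P^\pi_{220}(q)-P^\tau_{220}(q)=q(q-1)^4$.*

(b) *For every nonzero $Q\in\mathbb Z[q]$ there are permutations $\pi,\tau$ of equal length such that $P_n^\pi(q)-P_n^\tau(q)$ is divisible by $Q(q)$ for every $n$, and for some $n$ equals $M(q-1)^{N}Q(q)$ with positive integers $M,N$.*

By part (b), any finite set of algebraic values of $q$, with any multiplicities, fails to distinguish some two patterns with different distributions. For example, take $Q=q^k(q-1)^k(q^k-1)$. For every $n$, the two distributions then have the same first $k$ terms, the same first $k$ moments, and the same reduction modulo $k$.

### Method

Throughout, $t=q-1$. Since $q^{\operatorname{occ}}=(1+t)^{\operatorname{occ}}$, the polynomial $P_n$ counts objects together with a set $S$ of *marked* occurrences, with weight $t^{|S|}$. This is the starting point of the Goulden–Jackson cluster method [9]. We build pairs of patterns whose marked counts differ only in terms that cancel at $t=-1$.

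For words and trees, the cancellation comes from occurrences that are forced by other occurrences. Cancellation of this kind is familiar from the homological versions of the cluster method [3, 10]. The new point is to hide the entire difference between two patterns in such terms. For permutations, we make three short shifts of the pattern cancel against two long shifts.

The three proofs are independent. We write $[a,b]$ for an interval of integers and $S+N$ for a sumset.

## 2. Words: proof of Theorem 1

Define
$$A=[-18,-7]\cup\{-5,-2,1,3,4,6,9\},\qquad E=\{-6,-4,7,12\},\qquad B=A\cup E,$$
and put $A^\circ=A\cup\{0\}$ and $B^\circ=B\cup\{0\}$. Index the letters of $u$ and $v$ by $[-18,12]$. By inspection,
$$\{i:u_i\ge2\}=B,\qquad \{i:u_i\ge3\}=A^\circ+3,$$
$$\{i:v_i\ge2\}=B^\circ,\qquad \{i:v_i\ge3\}=A+3.$$
For a finite set $S\subset\mathbb Z$, put
$$f_u(S)=|S+A^\circ|+|S+B|,\qquad f_v(S)=|S+A|+|S+B^\circ|.$$

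The words of length $n$ with occurrences of $u$ at all offsets in $S\subseteq[0,n-31]$ are those that dominate a certain minimal word, as in [16]. Counting the letters of this minimal word that are at least 1, 2 and 3 shows that its sum is $n+f_u(S)$. Hence
$$P_n^u(1+t)=\Big(\frac y{1-y}\Big)^n\sum_{S\subseteq[0,n-31]}t^{|S|}y^{f_u(S)},\tag{1}$$
and likewise for $v$.

Set $j(-6)=-3$, $j(-4)=-1$, $j(7)=5$ and $j(12)=11$. For each $e\in E$, the number $j(e)$ lies strictly between $0$ and $e$, and does not belong to $E$.

**Lemma 4.** *For $e\in E$ and $N\in\{A,A^\circ,B,B^\circ\}$, we have $N-j(e)\subseteq N\cup(N-e)$.*

*Proof.* For each $h\in N$ we must show that $h-j(e)$ or $h-j(e)+e$ lies in $N$. These two numbers lie on opposite sides of $h$ and differ by at most 12. So if $h\in[-18,-7]$, one of them lies in $[-18,-7]$. For the other values of $h$, the table gives a valid choice.

| $e$ | candidates for $h=$ | −5 | −2 | 0 | 1 | 3 | 4 | 6 | 9 | −6 | −4 | 7 | 12 |
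|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| −6 | $h+3,\ h-3$ | −8 | −5 | 3 | −2 | 6 | 1 | 3 | 6 | −9 | −7 | 4 | 9 |
| −4 | $h+1,\ h-3$ | −8 | −5 | 1 | −2 | 4 | 1 | 3 | 6 | −9 | −7 | 4 | 9 |
| 7 | $h-5,\ h+2$ | −10 | −7 | −5 | 3 | −2 | 6 | 1 | 4 | −11 | −9 | 9 | 7 |
| 12 | $h-11,\ h+1$ | −16 | −13 | −11 | −10 | −8 | −7 | −5 | −2 | −17 | −15 | −4 | 1 |

The entries for $h\in A^\circ$ lie in $A$, and the entries for $h\in E$ lie in $B$. This covers all four sets $N$. ∎

We have $|S+A^\circ|-|S+A|=|S\setminus(S+A)|$, and likewise for $B$. Since $A\subseteq B$, it follows that
$$f_u(S)-f_v(S)=|C(S)|,\tag{2}$$
where
$$C(S)=\big(S\cap(S+B)\big)\setminus(S+A)=\big((S+A^\circ)\cap(S+B)\big)\setminus(S+A).$$

We define an involution on the sets $S\subseteq[0,n-31]$ with $C(S)\ne\emptyset$. Let $s=\min C(S)$. Then $s\in S$ and $s\in S+E$. Let $e$ be the least element of $E$ with $s-e\in S$. Obtain $S^*$ from $S$ by adding $s-j(e)$ if it is absent, and removing it if it is present.

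The point $s-j(e)$ lies strictly between $s$ and $s-e$, so $S^*\subseteq[0,n-31]$. Both $S$ and $S^*$ contain $s$ and $s-e$. By Lemma 4, therefore, $S^*+N=S+N$ for all four sets $N$. Thus $f_u$, $f_v$ and $C$ are unchanged, and so is $s$. Since $j(e)\notin E$, the element $e$ is also unchanged. Hence $S^{**}=S$.

The involution changes the parity of $|S|$. So at $t=-1$, the sets with $C(S)\neq\emptyset$ contribute zero to (1), both for $u$ and for $v$. By (2), every other set contributes equally for $u$ and $v$. This proves that $u$ and $v$ are Wilf equivalent.

The word $u$ has three 2's and $v$ has five, so they are not rearrangements. Finally, $f_u\ge f_v$ always, and $0\in C(\{0,4\})$. So for $n=35$ and $0<y<1$, the coefficient of $t^2$ in (1) is strictly smaller for $u$ than for $v$. Hence $u$ and $v$ are not strongly Wilf equivalent. ∎

## 3. Trees: proof of Theorem 2

Identify a binary tree with the set of addresses of its internal vertices. A tree is then a finite, possibly empty, prefix-closed set of words in the letters $L,R$. An occurrence of $T$ in $B$ is a word $v$ with $vT\subseteq B$.

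### 3.1 The two trees

Put $g=k+1$ and
$$V=[2,g+1]\cup[2g+3,3g+2],$$
$$V_1=V\cup\{g+2\},\qquad V_2=V\cup\{2g+2\},\qquad K=V_1\cup V_2.$$
Define
$$\begin{aligned}
T_0&=\{L^i:0\le i\le 3g+2\}\cup\{L^iR,\ L^iRL: i\in K\},\\
T&=T_0\cup\{L^iRR:i\in V\}\cup\{L^iRLR:i\in K\},\\
T'&=T_0\cup\{L^iRR:i\in V_1\}\cup\{L^iRLR:i\in V_2\}.
\end{aligned}$$
Both $T$ and $T'$ have $(3g+3)+2(2g+2)+(4g+2)=11k+20$ internal vertices, and hence $11k+21$ leaves.

Each of the sets $N=V,\ V_1,\ V_2,\ K,\ [0,3g+2]$ is a union of intervals with at least $g$ elements. Therefore
$$N+j\subseteq N\cup(N+g)\qquad(0\le j\le g).\tag{3}$$

For a finite set $S\subset\mathbb Z$, put
$$f(S)=|S+V|+|S+K|,\qquad f'(S)=|S+V_1|+|S+V_2|.$$
Split $S$ into groups by cutting between consecutive elements that differ by more than $g$. Call a group a *frame* if its largest and smallest elements differ by exactly $g$. The *interior* of a frame is the set of $k$ integers strictly between these two elements.

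**Lemma 5.** *The difference $f'(S)-f(S)$ is the number of frames of $S$. Adding or removing interior points of frames changes neither $f$, nor $f'$, nor the endpoints of the groups.*

*Proof.* The union of $S+V_1$ and $S+V_2$ is $S+K$, and their intersection contains $S+V$. So $f'(S)-f(S)$ counts the integers $x\notin S+V$ for which $x-g-2$ and $x-2g-2$ both lie in $S$.

Put $s=x-2g-2$. The condition says that $s,s+g\in S$ and that $S$ misses $[s-g,s-1]\cup[s+g+1,s+2g]$. This holds exactly when $s$ and $s+g$ are the endpoints of a frame.

The second statement follows from (3) and the definition of the groups. ∎

### 3.2 A functional equation

Call a word *terminal* if it ends in $RR$ or $RLR$. A *piece* is a nonempty tree $D$ containing no terminal word. A *socket* of $D$ is a terminal word whose parent lies in $D$, and $\kappa(D)$ denotes the number of sockets. A *site* of $D$ is a word $v$ with $vT_0\subseteq D$.

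Every nonempty tree $B$ decomposes uniquely into a piece $D$ and an arbitrary, possibly empty, tree attached at each socket of $D$. Here $D$ consists of the words of $B$ with no terminal prefix. An occurrence of $T$ at a word outside $D$ is simply an occurrence in one of the attached trees.

Now let $v\in D$. Every nonempty word of $T_0$ ends in $L$ or $LLR$, so no word of $vT_0$ is terminal. Since $T_0$ is prefix-closed, $vT_0\subseteq B$ holds if and only if $v$ is a site of $D$. In that case all words of $v(T\setminus T_0)$ are sockets. Thus $T$ occurs at $v$ exactly when $v$ is a site and these sockets carry nonempty trees. The same holds for $T'$.

Write each site uniquely as $v_0L^s$, where $v_0$ does not end in $L$. For a set $S$ of sites, let $S_{v_0}=\{s:v_0L^s\in S\}$, and define
$$f(S)=\sum_{v_0}f(S_{v_0}),\qquad f'(S)=\sum_{v_0}f'(S_{v_0}).$$
The frames of $S$ are the frames of the sets $S_{v_0}$.

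The words $v_0L^xRR$ and $v_0L^xRLR$ with $x\ge2$ are all distinct. So occurrences of $T$ at all sites in $S$ require exactly $f(S)$ specified sockets to carry nonempty trees. For $T'$ the number is $f'(S)$.

Let $G=\sum_{n\ge1}P_n^T(1+t)z^n$, the generating function of nonempty trees with marked occurrences of $T$. The decomposition gives $G=\Phi(G)$, where
$$\Phi(X)=\sum_{\text{pieces }D}z^{|D|}\sum_{S\subseteq\operatorname{sites}(D)}t^{|S|}X^{f(S)}(1+X)^{\kappa(D)-f(S)}.\tag{4}$$
Define $G'$ and $\Phi'$ in the same way from $T'$ and $f'$. Both $\Phi$ and $\Phi'$ are power series in $z$ with no constant term and with coefficients in $\mathbb Z[t,X]$.

We have
$$G-G'=(\Phi-\Phi')(G)+\big(\Phi'(G)-\Phi'(G')\big),$$
and the last bracket is a multiple of $z(G-G')$. Hence, in $\mathbb Z[t][[z]]$,
$$G-G'=(1+O(z))\cdot(\Phi-\Phi')(G).\tag{5}$$

### 3.3 Comparing the two equations

By Lemma 5, only sets $S$ with at least one frame contribute to $\Phi-\Phi'$.

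If $v$ and $vL^g$ are sites of $D$, then by (3) so is $vL^j$ for $0<j<g$. We may therefore partition the sets of sites into classes by letting the interiors of their frames vary freely. By Lemma 5, $f$ and $f'$ are constant on each class. For a class with $r\ge1$ frames, $\sum t^{|S|}$ is a power of $t$ times $(1+t)^{kr}$. So $(1+t)^k$ divides $\Phi-\Phi'$, and by (5) it divides $G-G'$. This proves the divisibility claim.

It remains to find the lowest term of $G-G'$. Since $G=z+O(z^2)$, a pair $(D,S)$ with a frame contributes
$$t^{|S|}z^{|D|+f(S)}(1+O(z))$$
to $(\Phi-\Phi')(G)$.

Put $D_0=T_0\cup L^gT_0$. If $S$ has a frame with endpoints $v$ and $vL^g$, then $D\supseteq vD_0$ and $f(S)\ge f(\{0,g\})$. Equality in both holds exactly when $v$ is empty and $D=D_0$. Indeed, the sites of $D_0$ are $L^0,\dots,L^g$, and $S$ can then be any set of sites containing $L^0$ and $L^g$.

We have $|\{0,g\}+K|=4g+1$ and $|\{0,g\}+V|=4g$. So the least exponent of $z$ is
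$$|D_0|+f(\{0,g\})=(4g+3)+2(4g+1)+(8g+1)=20k+26.$$
Its coefficient is $t^2(1+t)^k=(q-1)^2q^k$. By (5), this is also the lowest coefficient of $G-G'$. ∎

## 4. Permutations: proof of Theorem 3

A *cluster* of $\pi$ is a permutation with a nonempty set of marked occurrences of $\pi$ such that every entry lies in a marked occurrence and successive marked occurrences overlap. Let $r_n^\pi(t)$ count the clusters of length $n$, with weight $t$ for each mark. We use the cluster theorem ([9]; for this form see [4, Section 2], [7] or [15]):
$$\sum_{n\ge0}P_n^\pi(1+t)\frac{z^n}{n!}=\Big(1-z-\sum_n r_n^\pi(t)\frac{z^n}{n!}\Big)^{-1}.\tag{6}$$
We will compute the *ordinary* generating function $R_\pi=\sum_n r_n^\pi(t)z^n$ for a family of patterns.

### 4.1 The patterns

A *signed word* is a word in letters $h^+$ and $h^-$, where the integer $h$ is the *height* of the letter. Order the letters of a signed word as follows:

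* Letters of different heights are ordered by height.
* Of two letters of equal height, the later one is larger if its sign is $+$, and smaller if its sign is $-$.

This is a total order. It is the lexicographic order obtained by giving the letter $h^\pm$ in position $i$ the key $(h,\pm i)$. So a signed word $W$ defines a permutation $\operatorname{st}(W)$. The relative order of the letters in a factor depends only on that factor. It does not change when the factor is *raised*, that is, when a constant is added to all its heights.

Choose integers $p\ge2$, $c\ge1$ and $H$ with $2H-1>c+2$, so that $H\ge3$. Choose also $j_1,\dots,j_c\in[0,H-1]$. Define
$$\begin{aligned}
B_0&=0^+\;1^+\;\;2^-2^+\;\cdots\;(H-1)^-(H-1)^+\;\;H^-\;1^-\;H^+,\\
Y_0&=2^+2^+\cdots2^+\qquad(c\text{ letters}),\\
Z&=(p+2+j_1)^+\cdots(p+2+j_c)^+.
\end{aligned}$$
Let $B_h$ and $Y_h$ be $B_0$ and $Y_0$ raised by $h$. We call the words $B_h$ *blocks*. A block has length $\beta=2H+1$ and pattern $1,3,4,\dots,\beta-1,2,\beta$. Our pattern is
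$$\pi=\operatorname{st}(W),\qquad W=B_0\,Y_0\,B_1\;Z\;B_p\,Y_p\,B_{p+1}.$$
It has length $m=4\beta+3c$. Put $d=\beta+c$.

**Lemma 6.** *Let $1\le\ell<m$. The prefix and suffix of $\pi$ of length $\ell$ are order-isomorphic if and only if $\ell\in\{1,\,2,\,\beta,\,2\beta+c\}$.*

*Proof.* The four listed values work, because $\pi$ begins and ends with an ascent, $B_{p+1}$ is $B_0$ raised, and $B_pY_pB_{p+1}$ is $B_0Y_0B_1$ raised.

Conversely, suppose $\ell$ works. If $\ell\le\beta-2$, the prefix is increasing. The last three entries of $\pi$ are not increasing, so $\ell\le2$.

Now let $\ell>\beta-2$. The first $\beta-2$ entries of each block form a maximal increasing run of $\pi$. Each remaining stretch has at most $c+2<\beta-2$ entries. The suffix begins with $\beta-2$ increasing entries, so it begins at the start of a block.

It remains to exclude the suffix starting at $B_1$. In the prefix, entry $\beta+1$ has height 2 and entry 5 has height 3, so entry $\beta+1$ is the smaller. In that suffix, entry 5 is $4^-$, while entry $\beta+1$ has sign $+$ and height at least $p+2\ge4$. So there entry $\beta+1$ is the larger. ∎

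### 4.2 Long overlaps

Call an overlap of length $2\beta+c$ an *$a$-step*, and an overlap of length $\beta$ a *$b$-step*. They shift the pattern by $2d$ and $3d$ positions respectively. For a word $w$ in the letters $a,b$, with $|w|_a$ letters $a$ and $|w|_b$ letters $b$, put
$$s(w)=p|w|_a+(p+1)|w|_b,\qquad x(w)=t^{|w|}z^{d(2|w|_a+3|w|_b)}.$$

Define signed words $W_w$ recursively, starting from $W_\emptyset=W$. Let $w$ be obtained from $w'$ by appending one letter. Form $W_w$ from $W_{w'}$ and a copy of $W$ raised by $s(w)$, overlapping them in $2\beta+c$ letters if the new letter is $a$, and in $\beta$ letters if it is $b$. The overlapping letters agree by construction. Put $\sigma_w=\operatorname{st}(W_w)$.

The last letter of $W_w$ has sign $+$ and the greatest height, namely $s(w)+p+1+H$. The letters of height at most 1 are, in order of position, $0^+,1^+,1^-,1^+$. The second last letter has height $s(w)+p+2\ge 4$. Hence:

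$(*)$ The permutation $\sigma_w$ begins with $1,3$ and ends with its maximum. Its second last entry is greater than 3.

**Lemma 7.** *The permutation $\sigma_w$ is the only cluster whose successive overlaps are given by $w$.*

*Proof.* It is such a cluster by construction. We prove uniqueness by induction on $|w|$, the case of the empty word being clear.

Write $W_w=XOX'$, where $XO=W_{w'}$ and $OX'$ is the last copy of $W$. Lower all heights by $s(w)$. Then $O$ is $B_0$ or $B_0Y_0B_1$. Let $H'$ be its greatest height. Then:

* $O$ contains $0^+$, and contains both $h^-$ and $h^+$ for $1\le h\le H'$;
* all heights in $X$ are at most $H'$;
* all heights in $X'$ are at least 1.

Take a letter $\xi$ of $X$, of height $h$, and a letter $\eta$ of $X'$, of height $h'$. In each case below we find a letter $o$ of $O$ between them.

* If $h<h'$, take $o=\max(h,0)^+$. Then $\xi<o<\eta$.
* If $h>h'$, take $o=h^-$. Then $\eta<o<\xi$.
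* If $h=h'$, take $o$ with the height and sign of $\eta$. Then $\xi<o<\eta$ if the sign is $+$, and $\eta<o<\xi$ if it is $-$.

So the orders on $XO$ and on $OX'$ determine the whole order by transitivity. In any cluster with overlaps $w$, the first of these orders is $\sigma_{w'}$ by induction, and the second is $\pi$. ∎

### 4.3 Short overlaps

Let $J(w)$ be the last entry of $\sigma_w$ minus its second last entry. Put
$$U=tz^m\sum_w x(w),\qquad V=tz^m\sum_w J(w)\,x(w).$$

**Lemma 8.** *We have $R_\pi=U/(1-z^{-1}U-z^{-2}V)$.*

*Proof.* By Lemmas 6 and 7, cutting a cluster at its overlaps of lengths 1 and 2 leaves a sequence of permutations of the form $\sigma_w$. We count the ways of reassembling them from left to right.

Suppose the permutation $\sigma$ built so far ends with its maximum, and its last two entries differ by $J$. We attach $\sigma_w$, using $(*)$.

* With an overlap of length 1, all new entries lie above all of $\sigma$. There is one possibility.
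* With an overlap of length 2, the entries $1,3$ of $\sigma_w$ are identified with the last two entries of $\sigma$. The entries greater than 3 lie above all of $\sigma$. The entry 2 may go anywhere in value between the last two entries of $\sigma$. There are $J$ possibilities.

In both cases the result ends with its maximum. Its last two entries lie above all of $\sigma$, so they differ by exactly $J(w)$. By induction,
$$R_\pi=\sum_{r\ge0}(z^{-1}U+z^{-2}V)^r\,U.\qquad∎$$

For $j\ge0$, define the polynomial
$$\Gamma_j=\sum_{w:\ s(w)\le j}x(w).$$

**Proposition 9.** *Let $\pi$ and $\tau$ be built from the same $p,c,H$, using the lists $(j_i)$ and $(j_i')$ respectively. Put $\Delta=\sum_{i=1}^c(\Gamma_{j_i}-\Gamma_{j_i'})$. Then*
$$R_\pi-R_\tau=z^{-2}\,\Delta\,R_\pi R_\tau.$$

*Proof.* The second last letter of $W_w$ is $(s(w)+p+2)^-$. It is the last letter of its height, and hence the smallest of that height. So $J(w)+1$ is the number of letters of $W_w$ of height at least $s(w)+p+2$.

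Each factorization $w=w'w''$ gives one copy of $W$ in $W_w$, raised by $s(w')$. The factors $Z$ of these copies are disjoint, because $Z$ lies outside the overlaps. The $i$-th letter of $Z$ in this copy has height $s(w')+p+2+j_i$. It is therefore counted exactly when $s(w'')\le j_i$.

All other letters of $W_w$ are independent of the list $(j_i)$. Since $x(w'w'')=x(w')x(w'')$, we obtain
$$V=V_0+U\sum_{i=1}^c\Gamma_{j_i},$$
where $U$ and $V_0$ depend only on $p,c,H$. Lemma 8 now gives $1/R_\tau-1/R_\pi=z^{-2}\Delta$. ∎

**Corollary 10.** *Suppose $\Delta=\delta(t)z^e$ for a polynomial $\delta$. Then $P_n^\pi(1+t)-P_n^\tau(1+t)$ is divisible by $\delta(t)$ for every $n$, and equals $t^2\delta(t)$ for $n=2m+e-2$.*

*Proof.* Both $R_\pi$ and $R_\tau$ begin with $tz^m$. By Proposition 9, the difference $r_n^\pi-r_n^\tau$ is always divisible by $\delta$, vanishes for $n<2m+e-2$, and equals $t^2\delta$ for $n=2m+e-2$.

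Let $F_\pi$ denote the series (6). Then
$$F_\pi-F_\tau=F_\pi F_\tau\sum_n(r_n^\pi-r_n^\tau)\frac{z^n}{n!}.$$
Since $F_\pi F_\tau=1+O(z)$, both claims follow. ∎

### 4.4 Choosing the parameters

Note that $\Gamma_j-\Gamma_{j-1}=\sum_{s(w)=j}x(w)$ for $j\ge1$.

*Proof of Theorem 3(a).* Take $p=2$, $c=1$ and $H=7$, so that $\beta=15$, $d=16$ and $m=63$. The choices $j_1=6$ and $j_1'=5$ give the two permutations in the statement.

The only words with $s(w)=2|w|_a+3|w|_b=6$ are $aaa$ and $bb$. Hence
$$\Delta=(t^3+t^2)z^{96}.$$
By Corollary 10, $P_n^\pi-P_n^\tau$ is always divisible by $1+t=q$. For $n=220$ it equals $t^4(1+t)=q(q-1)^4$. ∎

*Proof of Theorem 3(b).* Write $Q(1+t)=\sum_{i=0}^r\gamma_it^i$ with $r\ge1$, allowing $\gamma_r=0$. Put $p=3r$ and
$$s_i=3ip+2(r-i)(p+1)\qquad(0\le i\le r).$$
Any two integer solutions $(\lambda,\mu)$ of $p\lambda+(p+1)\mu=s_i$ differ by a multiple of $(p+1,-p)$. Since $3i<p+1$ and $2(r-i)<p$, the only nonnegative solution is $(3i,\,2(r-i))$. Therefore
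$$\Gamma_{s_i}-\Gamma_{s_i-1}=\binom{2r+i}{3i}t^{2r+i}z^{6rd}.$$

Choose a positive integer $M$ such that every $n_i=M\gamma_i/\binom{2r+i}{3i}$ is an integer. Form the two lists as follows:

* If $n_i>0$, put $n_i$ copies of $s_i$ in the list for $\pi$, and $n_i$ copies of $s_i-1$ in the list for $\tau$.
* If $n_i<0$, put $|n_i|$ copies of $s_i-1$ in the list for $\pi$, and $|n_i|$ copies of $s_i$ in the list for $\tau$.

Both lists have length $c=\sum_i|n_i|\ge1$. Choose $H>\max_i s_i$ with $2H-1>c+2$. Then
$$\Delta=M\,t^{2r}\,Q(1+t)\,z^{6rd}.$$
Corollary 10 gives the theorem, with $N=2r+2$. ∎

## 5. Concluding remarks

A single Wilf class of consecutive patterns can contain arbitrarily many strong classes. Take $p=2$, any $c$, and $H$ large, and use the lists with $i$ sixes and $c-i$ fives for $0\le i\le c$. For two such lists, $\Delta=(i-i')t^2(1+t)z^{6d}$. By Corollary 10, these $c+1$ patterns are all Wilf equivalent, and no two are strongly Wilf equivalent.

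We do not claim that the sizes 31, 32 and 63 are minimal. Finding the smallest counterexample in each setting remains open.
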